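\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\LARGE\bf On the number of convex lattice polytopes}
\medskip
\centerline{\LARGE\bf and the number of their vertices}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent {\bf Abstract.} In 1980, Arnold asked how many non-equivalent convex lattice polytopes of given volume there are. The logarithm of this number is now known up to a factor depending on the dimension, and the usual lower bounds come from deleting vertices of a single polytope. In this paper, by constructing containers for convex lattice polytopes, we prove that this construction is asymptotically optimal: the constant in Arnold's problem, with logarithms to base two, equals the constant in Andrews' theorem on the maximal number of vertices, up to a factor $1+O(\log d/d)$. The same holds for polytopes with an interior lattice point, counted by their number of lattice points. It follows that, in high dimensions and for suitable large volumes, almost all classes have no symmetry and about half the maximal number of vertices. In every dimension we also find the logarithmic asymptotics of the number of classes with a prescribed small number of vertices, and we bound the constants from below by the density of lattice sphere packings.

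\bigskip
\noindent 2020 Mathematics Subject Classification. 52B20, 52C07, 52C17, 05A16

\section*{1. Introduction}

Let $d\ge 2$. A convex lattice polytope is the convex hull of finitely many points of $\mathbb{Z}^d$. For a bounded convex set $K\subset\mathbb{E}^d$ we write $v(K)$ for its volume and $|K|$ for the number of its lattice points. The number of vertices of a polytope $P$ is $f_0(P)$. Two lattice polytopes are equivalent if an affine automorphism of $\mathbb{Z}^d$ maps one onto the other. The automorphisms which map $P$ onto itself form its unimodular group $G(P)$.

Throughout, logarithms are to base two and
$$\alpha=\frac{d-1}{d+1}.$$
The letters $c$, $c_1$ denote positive absolute constants, and $c_d$ denotes a positive constant depending only on $d$. The values of $c$ and $c_d$ may change from line to line. The constants implied by $\ll$ and $O_d$ depend only on $d$.

Let $v(d,m)$ be the number of classes of $d$-dimensional convex lattice polytopes of volume $m/d!$. Arnold \cite{arn} initiated the study of this function. B\'ar\'any and Pach \cite{bp}, for $d=2$, and B\'ar\'any and Vershik \cite{bv}, for all $d$, proved
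$$\log v(d,m)\ll m^\alpha.\eqno(1)$$
The matching lower bound
$$\log v(d,m)\gg m^\alpha\eqno(2)$$
for large $m$ is due to Arnold in the plane and to B\'ar\'any and Yuan \cite{by} in general; see also \cite{bar}.

Let $\kappa'(d,w)$ be the number of classes of $d$-dimensional convex lattice polytopes with $|P|=w$ which have an interior lattice point. Let $\kappa^*(d,w)$ count those among them which are symmetric about a lattice point, so that $w$ is odd. Liu and Zong \cite{lz} and Zong \cite{zong} showed, for large $w$, that
$$w^\alpha\ll\log\kappa'(d,w)\ll w^\alpha,\qquad w^\alpha\ll\log\kappa^*(d,w)\ll w^\alpha.\eqno(3)$$

The exponent $\alpha$ comes from an older extremal problem. Let $f(d,V)$ be the largest number of vertices of a $d$-dimensional convex lattice polytope of volume at most $V$. Andrews \cite{and} proved
$$f(d,V)\ll V^\alpha.\eqno(4)$$
Thus the four constants
$$a_d=\limsup_{V\to\infty}\frac{f(d,V)}{V^\alpha},\qquad A_d=\limsup_{m\to\infty}\frac{\log v(d,m)}{(m/d!)^\alpha},$$
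$$A'_d=\limsup_{w\to\infty}\frac{\log\kappa'(d,w)}{w^\alpha},\qquad A^*_d=\limsup_{w\to\infty}\frac{\log\kappa^*(d,w)}{w^\alpha}$$
are positive and finite.

A polytope with $f$ vertices has about $2^f$ subpolytopes spanned by its vertices, and the lower bounds in \cite{by} and \cite{zong} rest on this observation. The upper bounds in (1) and (3) leave open whether such families account for a fixed proportion of the logarithm, or only for a proportion which tends to zero with the dimension.

In Section 2 we show that the vertex sets of all lattice polytopes in a convex body can be covered by few sets, each hardly larger than the bound (4) allows a single vertex set to be. In Section 3 we deduce that the proportion tends to one.

\medskip\noindent
{\bf Theorem 1.} {\it There is an absolute constant $c$ such that, for every $d\ge 2$,}
$$a_d\le A_d\le\left(1+\frac{c\log d}{d}\right)a_d\qquad\text{\it and}\qquad a_d\le A'_d\le\left(1+\frac{c\log d}{d}\right)a_d.$$

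So in high dimensions the classification problem and the extremal problem have the same answer. The method also describes the polytopes which are counted. Let $N(d,V)$ be the number of classes of $d$-dimensional convex lattice polytopes of volume at most $V$, and let $N(d,V,t)$ be the number of those with exactly $t$ vertices. The next three results are proved in Section 4.

\medskip\noindent
{\bf Theorem 2.} {\it Let $d$ exceed a suitable absolute constant. Let $V$ be large in terms of $d$, and suppose that $f=f(d,V)\ge(1-1/d)a_dV^\alpha$. Then, for $d+1\le t\le f$,
$$\left|\log N(d,V,t)-\log\binom ft\right|\le\frac{c(\log d)^2}{d}\,f.$$
Moreover, all but at most $2^{-f/d}N(d,V)$ of the classes of volume at most $V$ have trivial unimodular group and satisfy}
$$\left|\frac{f_0(P)}{f}-\frac12\right|\le\frac{c\log d}{\sqrt d}.$$

By the definition of $a_d$, the hypothesis holds for arbitrarily large $V$. When there are few vertices, we obtain the leading term exactly, in every dimension and for all volumes.

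\medskip\noindent
{\bf Theorem 3.} {\it Let $d\ge2$ and $d+1\le t\le V^\alpha/c_d$, with $c_d$ sufficiently large. Put $\Lambda=\log(V/t^{1/\alpha})$. Then
$$\log N(d,V,t)=t\Lambda+O_d(t\log\Lambda+\log V).$$
In particular, if $t\to\infty$ and $t=o(V^\alpha)$, then}
$$\log N(d,V,t)=(1+o(1))\,t\log\frac{V}{t^{(d+1)/(d-1)}}.$$

For convex chains in the plane with a prescribed number of vertices, more precise results are due to Bureaux and Enriquez \cite{be}.

\medskip\noindent
{\bf Theorem 4.} {\it Let $\delta_n$ be the density of the densest lattice sphere packing in $\mathbb{E}^n$, and put
$$\lambda_d=2(d+1)\left(\frac{\delta_{d-1}}{d+1}\right)^{2/(d+1)}.$$
Then, for every $d\ge2$,}
$$a_d\ge\lambda_d\qquad\text{\it and}\qquad\frac{\lambda_d}2\le A^*_d\le\left(\frac12+\frac{c\log d}{d}\right)a_d.$$

For instance, Klartag's bound $\delta_n\ge cn^22^{-n}$ \cite{kla} gives $A_d\ge d/2+\ln d-O(1)$.

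\medskip\noindent
{\bf Remark 1.} We do not determine $a_d$ itself, and we do not address whether the upper limits above are limits. We expect that $a_d=(1+o(1))\lambda_d$, but have not been able to prove it; see Problem 1.

\section*{2. Containers for convex lattice polytopes}

In this section we construct the containers. Lemma 5 is the main tool for all the upper bounds in this paper. The strategy is that of the container method of Kleitman and Winston \cite{kw}, Balogh, Morris and Samotij \cite{bms}, and Saxton and Thomason \cite{st}, although none of their theorems is used.

A {\it box} is a set $T=[0,t_1]\times\dots\times[0,t_d]$ with positive integers $t_i$. We write $s(T)=\min t_i$. The following lemma is due to B\'ar\'any and Vershik \cite{bv}.

\medskip\noindent
{\bf Lemma 1.} {\it Every $d$-dimensional convex lattice polytope $P$ is equivalent to one contained in a box $T$ with $v(T)\le c_dv(P)$.}

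\medskip
For every convex set $K\subseteq T$ we have
$$\big|\,|K|-v(K)\big|\le c_d\,v(T)/s(T).\eqno(5)$$
To see this, map $T$ onto the unit cube. The lattice cells then have diameter at most $\sqrt d/s(T)$, so those meeting the boundary of $K$ have total volume at most $c_d/s(T)$.

We need Andrews' theorem in terms of lattice points. Up to the value of the constant, this form is due to Averkov, Gonz\'alez Merino, Paschke, Schymura and Weltge \cite{ave}.

\medskip\noindent
{\bf Lemma 2.} {\it For every $b>a_d$ there is a $B\ge0$ such that
$$f_0(Q)\le b\,|Q|^\alpha+B\eqno(6)$$
for all convex lattice polytopes $Q\subset\mathbb{E}^d$, of any dimension. In particular, $(6)$ holds with $b=c_d$ and $B=0$.}

\medskip\noindent
{\bf Proof.} We use induction on $d$. Put $\beta=(d-2)/d<\alpha$. If $Q$ lies in a hyperplane, then
$$f_0(Q)\le c_d|Q|^\beta.\eqno(7)$$
This is trivial for $d=2$ and is the induction hypothesis otherwise. Now let $Q$ be $d$-dimensional, placed in a box $T$ as in Lemma 1. Let $s_0$ be large in terms of $b$ and $d$.

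\smallskip\noindent
{\bf Case 1.} $s(T)\le s_0$. The vertices lie in at most $s_0+1$ parallel hyperplanes. By (7), $f_0(Q)\le(s_0+1)c_d|Q|^\beta$.

\smallskip\noindent
{\bf Case 2.} $s(T)>s_0$. By (5), $v(Q)\le(1+c_d/s_0)|Q|$. Fix $b'$ with $a_d<b'<b$. There is a $B'$ such that $f(d,V)\le b'V^\alpha+B'$ for all $V$. Hence $f_0(Q)\le b|Q|^\alpha+B'$ if $s_0$ is large.

\smallskip
Since $\beta<\alpha$, a sufficiently large $B$ covers all the cases. \hfill$\square$

\medskip
In the rest of this section, $b$ and $B$ are any non-negative numbers for which (6) holds.

A finite set $C\subset\mathbb{Z}^d$ is a {\it convex lattice set} if $C={\rm conv}(C)\cap\mathbb{Z}^d$. A {\it cut} of $C$ is a non-empty set $C\cap H$, where $H$ is a closed half-space. Let $D_k(C)$ be the union of all cuts of $C$ with at most $k$ points. Thus $D_1(C)$ is the vertex set of ${\rm conv}(C)$.

The next lemma shows that $D_k(C)$ satisfies almost the same bound as $D_1(C)$, as long as $\log k=o(d)$. Its proof combines the sampling argument of Clarkson and Shor \cite{cs} with random sublattices, which are familiar from lattice sparsification \cite{dk}.

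\medskip\noindent
{\bf Lemma 3.} {\it Let $C$ be a convex lattice set with $|C|\le G$, and let $M>k$ be a prime. Then}
$$|D_k(C)|\le\frac{M^2}{M-k}\left(b\,(G/M)^\alpha+B\right).$$

\noindent
{\bf Proof.} Choose ${\bf u}\in\mathbb{F}_M^d$ and $r\in\mathbb{F}_M$ uniformly and independently, and put
$$L=\{{\bf x}\in\mathbb{Z}^d:\ \langle{\bf u},{\bf x}\rangle\equiv r\pmod M\}.$$
Each lattice point belongs to $L$ with probability $1/M$. If ${\bf x}\not\equiv{\bf y}\pmod M$, then both belong to $L$ with probability $1/M^2$.

Let ${\bf x}\in D_k(C)$, and let $S$ be a cut containing ${\bf x}$ with $|S|\le k$. No other point ${\bf y}\in S$ is congruent to ${\bf x}$ modulo $M$. Otherwise the segment $[{\bf x},{\bf y}]$ would contain at least $M+1$ lattice points, all of them in $S$. Therefore $S\cap L=\{{\bf x}\}$ with probability at least $(M-k)/M^2$. In that event ${\bf x}$ is a vertex of ${\rm conv}(C\cap L)$.

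The set $L$ is empty or is a translate of a $d$-dimensional lattice, and ${\rm conv}(C\cap L)\cap L=C\cap L$. Applying (6) in $L$, we find that ${\rm conv}(C\cap L)$ has at most $b|C\cap L|^\alpha+B$ vertices. By Jensen's inequality, the expectation of this bound is at most $b(G/M)^\alpha+B$. Comparing the two estimates proves the lemma. \hfill$\square$

\medskip
From now on, $K$ is a convex body and $G\ge2$ is a number such that
$$|iK|\le i^dG\qquad\text{for all positive integers }i.\eqno(8)$$
For example, a box $T$ satisfies (8) with $G=|T|\le2^dv(T)$.

To count cuts we use the $k$-set polytope of Edelsbrunner, Valtr and Welzl \cite{evw}, which in our situation is again a lattice polytope.

\medskip\noindent
{\bf Lemma 4.} {\it A convex lattice set $C\subset K$ has at most $b(i^dG)^\alpha+B$ cuts with exactly $i$ points.}

\medskip\noindent
{\bf Proof.} Let $Q$ be the convex hull of all sums of $i$ distinct points of $C$. It is a lattice polytope contained in $iK$. For a cut $S$ with $i$ points, there is a linear functional which is strictly larger on $S$ than on $C\setminus S$. Among the $i$-element subsets of $C$, only $S$ maximizes the sum of this functional. Hence $\sum_{{\bf x}\in S}{\bf x}$ is a vertex of $Q$, and different cuts give different vertices. Now apply (6) and (8). \hfill$\square$

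\medskip\noindent
{\bf Lemma 5.} {\it Let $K$ and $G$ satisfy $(8)$, and let $k\ge1$ be a power of two. There is a family $\mathcal U$ of subsets of $K\cap\mathbb{Z}^d$ with the following properties.}

\smallskip\noindent
(i) {\it The vertex set of every convex lattice polytope $P\subseteq K$ is contained in some $U\in\mathcal U$.}

\smallskip\noindent
(ii) {\it For every $U\in\mathcal U$ and every prime $M>k$,}
$$|U|\le\frac{M^2}{M-k}\left(b\,(G/M)^\alpha+B\right).$$

\noindent
(iii) $\log|\mathcal U|\le400(d+1)\,b\,(G/k)^\alpha\log(2k)+16(d+1)B(1+\log G)^2.$

\medskip\noindent
{\bf Proof.} Fix $P$. Let $J$ be the smallest power of two with $J\ge k$ and $J>G$. For $j=J,J/2,\dots,k$ we construct convex lattice sets $C_j$ with $P\cap\mathbb{Z}^d\subseteq C_j\subset K$, such that
$$\text{every closed half-space disjoint from $P$ contains fewer than $j$ points of $C_j$.}\eqno(9)$$
We start with $C_J=K\cap\mathbb{Z}^d$.

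Suppose that $C_{2j}$ has been constructed. As long as possible, choose closed half-spaces $H_1,H_2,\dots$ disjoint from $P$, each containing at least $j$ points of $C_{2j}$ which lie in none of the earlier ones. The process stops after some number $m$ of steps. Put
$$C_j=C_{2j}\setminus(H_1\cup\dots\cup H_m).$$
This is the intersection of $C_{2j}$ with open half-spaces containing $P$. So it is a convex lattice set containing $P\cap\mathbb{Z}^d$, and it satisfies (9).

Next we count the sets $C_j$ which can arise from a given $C_{2j}$ as $P$ varies. Write
$$E=b(G/j)^\alpha+B.$$
By (9) for $C_{2j}$, each $H_r\cap C_{2j}$ is a cut with fewer than $2j$ points. All the removed points therefore belong to $D_{2j}(C_{2j})$. Lemma 3, with a prime $4j<M\le8j$, gives $|D_{2j}(C_{2j})|\le16jE$. Hence
$$m\le16E.$$
For $i<2j$, the identity $(d+1)\alpha=d-1$ gives
$$b(i^dG)^\alpha+B\le(2j)^{d-1}E.$$
By Lemma 4, the number $R$ of cuts of $C_{2j}$ with fewer than $2j$ points is at most $(2j)^dE$.

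The set $C_j$ is determined by an unordered family of at most $16E$ of these cuts. With $z=(2j)^{-d}$, the number of such families is at most
$$\sum_{m\le16E}\binom Rm\le z^{-16E}(1+z)^R\le(2j)^{16dE}e^E\le(2j)^{16(d+1)E}.\eqno(10)$$

Let $\mathcal U$ consist of the sets $D_k(C_k)$ obtained from all choices of $P$. Property (ii) is Lemma 3. To obtain (iii), we add the logarithms of (10) over $j=2^ik\le G$. There are at most $1+\log G$ terms, and since $\alpha\ge1/3$ we have
$$\sum_{i\ge0}2^{-i\alpha}\big(\log(2k)+i\big)\le\big(1-2^{-1/3}\big)^{-2}\log(2k)\le24\log(2k).$$

Finally, let ${\bf x}$ be a vertex of $P$. Choose a linear functional $\ell$ which attains its maximum on $P$ only at ${\bf x}$ and takes distinct values on $C_k$. By (9), fewer than $k$ points ${\bf y}\in C_k$ satisfy $\ell({\bf y})>\ell({\bf x})$. So the cut $\{{\bf y}\in C_k:\ell({\bf y})\ge\ell({\bf x})\}$ has at most $k$ points, and ${\bf x}\in D_k(C_k)$. This proves (i). \hfill$\square$

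\medskip\noindent
{\bf Remark 2.} Taking $k=1$, $M=2$, $b=c_d$ and $B=0$, we see that a box $T$ contains at most $2^{c_d|T|^\alpha}$ convex lattice polytopes. Together with Lemma 1, this gives a short derivation of (1) from (4).

\section*{3. Proof of Theorem 1}

In this section we treat $A_d$ and $A'_d$ together. The dimension is fixed and $X\to\infty$.

Let $\mathcal P(X)$ be the family of $d$-dimensional convex lattice polytopes $P$ such that either $v(P)\le X$, or $|P|\le X$ and $P$ has an interior lattice point. By a theorem of Pikhurko \cite{pik}, a lattice polytope with an interior lattice point satisfies $v(P)\le c_d|P|$. So, by Lemma 1, every class in $\mathcal P(X)$ has a representative in a box $T$ with $v(T)\le c_dX$. There are at most $c_dX^d$ such boxes.

We write
$$F=a_dX^\alpha,$$
and fix a number $s_0$ which is sufficiently large in terms of $d$.

\medskip\noindent
{\bf Step 1.} Suppose first that $s(T)\le s_0$. A lattice polytope in $T$ is determined by its lattice points in at most $s_0+1$ parallel hyperplanes. In each of them, these points form a convex lattice set in a $(d-1)$-dimensional box with at most $c_dX$ lattice points. There are at most $c_dX^2$ such sets if $d=2$. If $d\ge3$, there are at most $2^{c_dX^\beta}$ by Remark 2. Since $\beta<\alpha$, these boxes account for only $2^{o(F)}$ classes.

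\medskip\noindent
{\bf Step 2.} Now let $s(T)>s_0$, and let $P\in\mathcal P(X)$ lie in $T$. By (5),
$$v(P)\le(1+c_d/s_0)X.$$
By Blaschke's selection theorem, there is a finite family of convex bodies in the unit cube with the following property: every convex body in the cube lies in a member whose volume is larger by at most $1/s_0$. This family depends only on $d$ and $s_0$.

Transporting the family to $T$, we obtain a member $K$ with $P\subseteq K\subseteq T$ and $v(K)\le v(P)+v(T)/s_0$. Applying (5) to $iK\subseteq iT$ gives
$$|iK|\le i^d(1+c_d/s_0)X.$$
Hence, if $s_0$ is large, $K$ satisfies (8) with
$$G=(1+1/d)X.$$
Altogether, at most $c_dX^d$ bodies $K$ occur.

\medskip\noindent
{\bf Step 3.} We apply Lemma 5 to each of these bodies. Take $b=(1+1/d)a_d$, with $B$ given by Lemma 2. Let $k$ be the power of two with $d^6\le k<2d^6$, and let $M$ be a prime with $dk<M\le2dk$.

Since $1-\alpha=2/(d+1)$, property (ii) gives
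$$|U|\le\frac{(1+1/d)^2}{1-1/d}\,(4d^7)^{2/(d+1)}F+O_d(1).$$
Since $k^{-\alpha}\le d^{-2}$, property (iii) shows that the logarithm of the total number of containers is at most
$$\frac{400(d+1)(1+1/d)^2\log(4d^6)}{d^2}\,F+O_d\big((\log X)^2\big).$$

Put $\varepsilon=c_1\log d/d$, where $c_1\ge1$ is a sufficiently large absolute constant. We have proved the following. For all large $X$ there is a family $\mathcal U$ of finite subsets of $\mathbb{Z}^d$ with
$$|\mathcal U|\le2^{\varepsilon F}\qquad\text{and}\qquad|U|\le(1+\varepsilon)F\quad\text{for all }U\in\mathcal U,\eqno(11)$$
such that all but $2^{o(F)}$ of the classes in $\mathcal P(X)$ have a representative whose vertices lie in one member of $\mathcal U$.

Consequently, $\mathcal P(X)$ has at most $2^{(1+2\varepsilon)F}+2^{o(F)}$ classes. Taking $X=m/d!$ and $X=w$, we obtain
$$A_d\le(1+2\varepsilon)a_d,\qquad A'_d\le(1+2\varepsilon)a_d.$$

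\medskip\noindent
{\bf Step 4.} It remains to prove the lower bounds. Choose a sequence $V\to\infty$ and polytopes $P$ with $v(P)\le V$ and
$$f=f_0(P)=(a_d+o(1))V^\alpha.$$
Place $P$ in a box $T$ as in Lemma 1. By (7), $f\le c_d\,s(T)V^\beta$, so $s(T)\to\infty$. Applying (5) to $P$ and to its interior, we see that $|P|\le(1+o(1))V$ and that $P$ has an interior lattice point when $V$ is large.

By Steinitz's theorem, this point is interior to the convex hull of at most $2d$ vertices of $P$. The sets of vertices containing these span at least $2^{f-2d}$ different polytopes. All of them are $d$-dimensional and have an interior lattice point.

An affine map is determined by the images of $d+1$ affinely independent points. Hence each of these polytopes is equivalent to at most $f^{d+1}$ of them, and they form at least
$$2^{f-2d}f^{-d-1}\eqno(12)$$
classes.

Their volumes take at most $d!V$ values, and their numbers of lattice points take at most $(1+o(1))V$ values. So there are $m\le d!V$ and $w\le(1+o(1))V$ such that both $\log v(d,m)$ and $\log\kappa'(d,w)$ are at least $(a_d-o(1))V^\alpha$. These $m$ and $w$ necessarily tend to infinity. Thus $A_d\ge a_d$ and $A'_d\ge a_d$, and Theorem 1 is proved. \hfill$\square$

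\section*{4. Proofs of Theorems 2, 3 and 4}

In this section we keep the notation $F$, $\varepsilon$ and $\mathcal U$ of Section 3. We begin with the polytopes which have a symmetry.

\medskip\noindent
{\bf Lemma 6.} {\it For large $X$, at most $2^{(1/2+2\varepsilon)F}$ classes in $\mathcal P(X)$ have a non-trivial unimodular group.}

\medskip\noindent
{\bf Proof.} Suppose that the vertices of $P\in\mathcal P(X)$ lie in $U\in\mathcal U$, and that $\sigma\in G(P)$ is not the identity. The map $\sigma$ is determined by $d+1$ affinely independent vertices and their images. So, given $U$, there are at most $|U|^{2d+2}$ possibilities for $\sigma$.

The vertices fixed by $\sigma$ lie in a hyperplane. Since $|P|\le c_dX$, inequality (7) shows that there are at most $c_dX^\beta$ of them. They can therefore be chosen from $U$ in $2^{o(F)}$ ways.

The other vertices form a union of $\sigma$-orbits, each contained in $U$ and of size at least two. There are at most $2^{|U|/2}$ such unions. By (11), the total number of classes, including the exceptional ones, is at most $2^{(1/2+3\varepsilon/2+o(1))F}$. \hfill$\square$

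\bigskip\noindent
{\bf Proof of Theorem 2.} Take $X=V$, and put $u=\lfloor(1+\varepsilon)F\rfloor$. For large $V$ we have $(1-1/d)F\le f\le u$, and hence $u-f\le c\varepsilon f$. For $t\le f$,
$$\binom ut=\binom ft\prod_{i=f+1}^u\frac i{i-t}\le\binom ft\binom uf\le\binom ft2^{c\varepsilon\log(1/\varepsilon)f}.$$
By (11), $N(d,V,t)\le2^{\varepsilon F}\binom ut+2^{o(F)}$. This gives the upper estimate.

For the lower estimate, take a polytope of volume at most $V$ with $f$ vertices, and fix $d+1$ affinely independent vertices of it. As in (12),
$$N(d,V,t)\ge f^{-d-1}\binom{f-d-1}{t-d-1}\ge f^{-2d-2}\binom ft.$$
This proves the first assertion. It also gives $\log N(d,V)\ge(1-o(1))f$.

Now use the inequality $\binom ft\le2^f\exp(-2(t-f/2)^2/f)$. Together with the first assertion, it shows that at most $2^{(1-2/d)f}$ classes have $|t/f-1/2|>c\log d/\sqrt d$, provided that $c$ is large. By Lemma 6, for large $d$ the same bound holds for the classes with a non-trivial unimodular group. The second assertion follows. \hfill$\square$

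\bigskip\noindent
{\bf Proof of Theorem 3.} We first prove the upper bound. By Lemma 1, it suffices to count the polytopes with $t$ vertices in each of at most $c_dV^d$ boxes. Each of these boxes satisfies (8) with $G=c_dV\ge V$.

Put $\tau=\min\{t,\Lambda\}$, and let $k$ be the power of two with
$$G(\tau/t)^{1/\alpha}\le k<2G(\tau/t)^{1/\alpha}.$$
Then
$$(G/k)^\alpha\le t/\tau,\qquad\log(2k)=\Lambda+O_d(\log\Lambda).$$

Apply Lemma 5 with $b=c_d$, $B=0$ and a prime $2k<M\le4k$. The logarithm of the number of containers is
$$O_d(t\Lambda/\tau)=O_d(t+\Lambda)=O_d(t+\log V).$$
Each container has at most $8bkt/\tau$ points. It therefore has at most $(8ebk/\tau)^t$ subsets with $t$ points, and the logarithm of this number is at most $t\Lambda+O_d(t\log\Lambda)$. This gives the upper bound.

For the lower bound we use the paraboloid suggested by Arnold \cite{arn}. Put $n=d-1$ and $q=\lceil t^{1/n}\rceil+2$. Let $h$ be the largest integer for which the box
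$$T=[0,2hq]^n\times[0,(4n+1)h^2q^2]$$
has volume at most $V$. The hypothesis on $t$ ensures that $h\ge1$, and we have
$$(d+1)\log h=\Lambda+O_d(1).$$

Fix $t$ distinct points ${\bf z}\in\{0,\dots,q-1\}^n$, among them the $d+1$ points ${\bf o},{\bf e}_1,\dots,{\bf e}_n,2{\bf e}_1$. For each ${\bf z}$ choose a lattice point
$$({\bf x},\|{\bf x}\|^2+y)\in T,\qquad{\bf x}\in2h{\bf z}+\{0,\dots,h-1\}^n,\quad y\in\{0,\dots,h^2-1\}.$$
For the $d+1$ special points ${\bf z}$, take ${\bf x}=2h{\bf z}$ and $y=0$. The resulting $d+1$ lattice points are affinely independent.

Let $({\bf x},y)$ and $({\bf x}',y')$ be the choices for two different points ${\bf z}$. Then $\|{\bf x}-{\bf x}'\|>h$, and so
$$(\|{\bf x}'\|^2+y')-(\|{\bf x}\|^2+y)-2\langle{\bf x},{\bf x}'-{\bf x}\rangle=\|{\bf x}'-{\bf x}\|^2+y'-y>0.$$
Hence all $t$ chosen points are vertices of their convex hull.

We obtain $h^{(d+1)(t-d-1)}$ different $d$-dimensional polytopes in $T$, each with $t$ vertices. One class contains at most $|T|^{d+1}\le(2^dV)^{d+1}$ of them. Therefore
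$$\log N(d,V,t)\ge t\Lambda-O_d(t+\log V).$$
The last assertion of the theorem follows, because $\log V=\Lambda+\alpha^{-1}\log t=o(t\Lambda)$ when $t$ and $\Lambda$ tend to infinity. \hfill$\square$

\bigskip\noindent
{\bf Proof of Theorem 4.} A lattice polytope symmetric about a lattice point has an interior lattice point and a non-trivial unimodular group. So the upper bound for $A_d^*$ follows from Lemma 6.

For the lower bounds, put $n=d-1$, and let $\omega_n$ be the volume of the $n$-dimensional unit ball. Let $\Gamma\subset\mathbb{E}^n$ be the lattice of a densest lattice sphere packing, scaled to have minimal distance $\sqrt2$. Then
$$\rho:=\omega_n/\det\Gamma=2^{n/2}\delta_n.$$
We work in the lattice $\Gamma\times\mathbb{Z}$ and divide all volumes by $\det\Gamma$.

For a large integer $H$, let $P$ be the convex hull of the points
$${\bf p}^\pm({\bf x})=\Big({\bf x},\ \pm\big(H-\lceil\|{\bf x}\|^2/2\rceil\big)\Big),\qquad{\bf x}\in\Gamma,\quad\|{\bf x}\|^2\le2(H-1).$$
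It is symmetric about the origin.

Fix such an ${\bf x}$, and consider the linear functional $({\bf x}',y)\mapsto y+\langle{\bf x},{\bf x}'\rangle$. Its value at ${\bf p}^+({\bf x})$ is greater than $H+\|{\bf x}\|^2/2-1$, and its value at ${\bf p}^-({\bf x})$ is smaller than at ${\bf p}^+({\bf x})$. For ${\bf x}'\ne{\bf x}$, its value at ${\bf p}^\pm({\bf x}')$ is at most
$$H+\frac{\|{\bf x}\|^2}2-\frac{\|{\bf x}-{\bf x}'\|^2}2\le H+\frac{\|{\bf x}\|^2}2-1.$$
So ${\bf p}^+({\bf x})$ is a vertex, and by symmetry all the points ${\bf p}^\pm({\bf x})$ are vertices. With $R=\sqrt{2H}$, we get
$$f=f_0(P)=(2+o(1))\rho R^n.$$

The polytope $P$ lies in the convex body $\{({\bf x},y):|y|\le H-\|{\bf x}\|^2/2\}$. This body has volume
$$V=\frac{2\rho R^{n+2}}{n+2},$$
and it contains $(1+o(1))V$ lattice points. Since $\alpha=n/(n+2)$,
$$\frac f{V^\alpha}\longrightarrow(n+2)\left(\frac{2\rho}{n+2}\right)^{2/(n+2)}=\lambda_d.$$
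Hence $a_d\ge\lambda_d$.

Finally, fix $d$ pairs of opposite vertices which span $\mathbb{E}^d$, and add any collection of the remaining pairs. This gives $2^{f/2-d}$ polytopes symmetric about the origin, each with at most $(1+o(1))V$ lattice points. The argument at the end of Step 4 now yields $A_d^*\ge\lambda_d/2$. \hfill$\square$

\medskip\noindent
{\bf Remark 3.} Theorem 3 and (2) imply that, in every dimension, there is an $\eta_d>0$ such that almost all classes of volume at most $V$ have at least $\eta_dV^\alpha$ vertices. Indeed, by Theorem 3, the logarithm of the number of classes with at most $\eta V^\alpha$ vertices is $O_d(\eta\log(1/\eta)V^\alpha+\log V)$ for small $\eta$.

\medskip
In terms of Hermite's constant $\gamma_n$ we have $\lambda_d=(\pi e+o(1))\gamma_{d-1}$. This leads to the following question.

\medskip\noindent
{\bf Problem 1.} {\it Is it true that $a_d=(\pi e+o(1))\gamma_{d-1}$ as $d\to\infty$?}

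\medskip
By Theorems 1 and 4, a positive answer would give the same asymptotic value for $A_d$, $A'_d$ and $2A^*_d$. The asymptotic classification of convex lattice polytopes in high dimensions would then be equivalent to finding the exponential rate of the densest lattice sphere packings.

\end{document}
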